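\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Erec}{E_\mathrm{rec}}
\newcommand{\kr}{k_\mathrm{r}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Emin}{\mathcal{E}_\mathrm{min}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Optimal matter wave splitting in time-dependent optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how weak and how short a time-dependent optical lattice can be if it is to divide a Bose-Einstein condensate (BEC) of finite momentum width into prescribed components. First, we prove a sum rule which extends the Landau-Zener formula, as an inequality, to all bands and to arbitrary modulation. Next, we obtain in closed form the smallest time integral of the squared lattice depth that produces given populations, together with a sequence of accelerated lattices of different periods that approaches it. For $m$ equal clouds the optimum grows as $m$, compared to $m\ln m$ for the known Landau-Zener cascade, and for large $m$ the sequence is the fastest possible at any given depth. No sinusoidal lattice of fixed period and bounded depth can keep pace with it, since we show that the momentum transferred by such a lattice grows more slowly than linearly in time. Finally, the optimum is extended to arbitrary multiport beam splitters.
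\end{abstract}
\maketitle

\section{Introduction}

Optical lattices supply many of the mirrors and beam splitters of atom optics~\cite{Cronin2009,Morsch2006}. Their depth and position can be programmed almost at will, and a Bose-Einstein condensate (BEC) can therefore be distributed over momentum states in many different ways. This freedom raises the question of which way is best.

The available methods fall into two groups. The first is based on Landau-Zener tunneling~\cite{Zener1932} during Bloch oscillations~\cite{Peik1997,Anderson1998}. Park \emph{et al.}~\cite{Park2012} changed the depth of a vertical lattice from one Bloch cycle to the next, so that the tunneling probabilities were $1/m,1/(m-1),\dots,1/2$. This cascade produced $m$ equal clouds, up to $m=6$. The same work demonstrated partial Bragg mirrors of up to third order and arrays of condensates. Bloch oscillations have since reached momentum separations of about 400 photon recoils~\cite{Gebbe2021}.

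The second group uses engineered modulation. Numerical optimal control has prepared superpositions of many momentum states~\cite{Dupont2021} and robust unitary operations on them~\cite{Flament2025}, and Floquet acceleration has reached 600 recoils~\cite{Rodzinka2024}. The efficiency limits of such methods have been analyzed for Bloch oscillations~\cite{Fitzek2024} and, most recently, for time-periodic driving of a sinusoidal lattice, where sharp anti-resonances of the loss were found~\cite{Alibabaei2026}.

These studies optimize individual pulses or examine particular families of them. To our knowledge, the optimum over all lattices has not been determined for a splitter acting on a cloud of finite momentum width.

Here we solve this problem for noninteracting atoms. We quantify a lattice by its exposure $\cE$, the time integral of its squared depth, and find the exact minimum needed for given populations. For $m$ equal clouds and a momentum distribution that uniformly fills a fraction $\Delta$ of the Brillouin zone, the result is
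\begin{equation}
\Emin=\Delta\ln\frac{m^m}{m!}\simeq m\Delta ,
\label{eq:equal}
\end{equation}
whereas the cascade of Ref.~\cite{Park2012} needs $\Delta\ln m!$. The optimal sequence uses one sinusoidal lattice at a time but changes its period, and it fills the fastest cloud first. For large $m$ it also minimizes the duration at any given depth. It is then faster than every sinusoidal lattice of fixed period, including those found by optimal control, by a factor that diverges with $m$.

Several ingredients come from other fields. For two levels, our sum rule is the trace inequality of the Zakharov-Shabat problem~\cite{Zakharov1972}, which is used to minimize pulse energies in magnetic resonance~\cite{Rourke1995,Epstein2004}. Analytic minors of the scattering matrix are the standard tool for finitely many levels~\cite{Beals1984} (see also Ref.~\cite{Alexis2026}), and for linear sweeps they obey exact constraints~\cite{Sinitsyn2017}. Our sequence resembles the Demkov-Osherov model~\cite{Demkov1968}, in which one level crosses many others. What we add is the sum rule for the full lattice, the optimal splitters, and the speed limits. The work is entirely analytical.

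Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:theo} we derive the sum rule and analyze a single accelerated lattice. The optimal beam splitter follows in Sec.~\ref{sec:split}. Section~\ref{sec:lmt} treats high-order Bragg reflection, lattices of fixed period, and multiports.

\section{Model}
\label{sec:model}

We consider a one-dimensional lattice with fundamental period $\pi/\kr$ and recoil energy $\Erec$. Momentum is measured in units of $2\hbar\kr$, energy in $4\Erec$, and time in $\hbar/4\Erec$. A uniform force such as gravity merely displaces the lattice in the freely falling frame. In this frame
\begin{equation}
H=p^2+\sum_{K\ge1}\left[g_K(t)e^{iKx}+\mathrm{c.c.}\right],\quad 0\le t\le T .
\label{eq:H}
\end{equation}
Any finite number of harmonics is allowed, and the $g_K$ are arbitrary bounded, piecewise continuous complex functions. A harmonic of depth $V_0$ has $|g_K|=V_0/16\Erec$. We speak of a lattice of \emph{fixed period} if only $g_1$ is present. Other periods can be obtained by changing the angle between the beams~\cite{Fallani2005} or by multiphoton processes~\cite{Ritt2006}.

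The exposure is defined as
\begin{equation}
\cE=\pi\int_0^T\sum_K|g_K(t)|^2\,dt .
\end{equation}
If the depth is limited by $\sum_K|g_K|^2\le g^2$, the duration is at least $\cE/\pi g^2$.

An atom with initial momentum $q$ only reaches the momenta $q+j$ with integer $j$. We call these states the classes $|j\rangle$ and write $J|j\rangle=j|j\rangle$. Their propagator in the interaction picture is $U(q)$. Replacing $q$ by $q+1$ only relabels the classes.

The cloud has a bounded momentum density $f(q)$, which vanishes outside an interval $I$ of length $\Delta\le1$. We call it \emph{flat} if $f=1/\Delta$ on $I$. The final population of class $j$ is $\int f\,|\langle j|U(q)|0\rangle|^2dq$. For a given target, $\Emin$ denotes the smallest limiting exposure of a sequence of lattices whose error tends to zero.

\section{Theoretical framework}
\label{sec:theo}

\subsection{Sum rule for tunneling}

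Restrict Eq.~(\ref{eq:H}) to the classes $|j|\le L$, and let $U_L(p)$ be the resulting propagator. By the Dyson series, $U_L\to U$ on every fixed state as $L\to\infty$. Let $\Pi$ project on $j\le0$, let $A_L(p)$ be the determinant of the block $\Pi U_L\Pi$, and put
\begin{equation}
D(p)=\limsup_{L\to\infty}|A_L(p)|^2\le1 .
\end{equation}
For two levels $D$ would be the tunneling probability, that is, the probability of not being Bragg reflected. Every lattice obeys the sum rule
\begin{equation}
\int_{-\infty}^{\infty}\ln\frac1{D(p)}\,dp\le\cE .
\label{eq:sum}
\end{equation}

To prove this, we fill the classes $-L,\dots,0$ with fictitious fermions and call this state $\Omega$. The determinant is its return amplitude. Since $(p+J)^2=p^2+2pJ+J^2$, we have $A_L(p)=\langle\Omega|\Psi(T)\rangle$, where
\begin{equation}
i\dot\Psi=[2pQ+\cV(t)]\Psi,\qquad\Psi(0)=\Omega .
\end{equation}
Here $\cV$ is the many-fermion lattice potential in the interaction picture at $p=0$, and $Q$ is the total $J$ measured from its value in $\Omega$. Thus $Q\Omega=0$ and $\langle\Omega|\cV|\Omega\rangle=0$, while $Q\ge1$ on the orthogonal complement of $\Omega$. The function $A_L$ is entire. Because $d\|\Psi\|^2/dt=4\,\mathrm{Im}\,p\,\langle\Psi|Q|\Psi\rangle$, it satisfies $|A_L|\le1$ in the lower half plane. The Poisson inequality for bounded analytic functions then gives, for $y>0$,
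\begin{equation}
\int\frac{y^2\,dp}{p^2+y^2}\ln\frac1{|A_L(p)|^2}\le-2\pi y\ln|A_L(-iy)| .
\label{eq:poisson}
\end{equation}

At $p=-iy$ we write $\Psi=c\,\Omega+\Psi_\perp$, so that $\dot c=-i\langle\cV\Omega|\Psi_\perp\rangle$ and
\begin{equation}
\Psi_\perp(t)=-i\int_0^te^{-2yQ(t-t')}[\cV\Psi]_\perp(t')\,dt' .
\end{equation}
For $y\to\infty$ at fixed $L$, both $\Psi_\perp$ and $c-1$ are $O(1/y)$. Hence $2y\Psi_\perp$ stays bounded and tends to $-iQ^{-1}\cV\Omega$ at every $t>0$ where $\cV$ is continuous. It follows that
\begin{equation}
2y\,[1-A_L(-iy)]\to\int_0^T\langle\cV\Omega|Q^{-1}|\cV\Omega\rangle\,dt .
\end{equation}
The harmonic $K$ creates at most $K$ orthogonal particle-hole states from $\Omega$, each with $Q=K$ and weight $|g_K|^2$. The last integral is therefore at most $\cE/\pi$. Monotone convergence in Eq.~(\ref{eq:poisson}) yields $\int\ln|A_L|^{-2}dp\le\cE$, and Fatou's lemma for $L\to\infty$ proves Eq.~(\ref{eq:sum}).

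It remains to relate $D$ to single atoms. The number $|A_L|^2$ is the determinant of $\Pi U_L^\dagger\Pi U_L\Pi$ on the range of $\Pi$. This matrix lies between 0 and 1, so by Fischer's inequality its determinant does not exceed any principal minor. For orthonormal states $\phi_1,\dots,\phi_n$ occupying finitely many classes $j\le0$ we obtain
\begin{equation}
D(p)\le\det\big[\langle U\phi_k|\Pi|U\phi_l\rangle\big]_{k,l=1}^{n} .
\label{eq:gram}
\end{equation}
The same holds for states in $j>0$ with $1-\Pi$ in place of $\Pi$, because complementary principal minors of a unitary matrix have equal modulus.

Now let $W_j(q)$ be the probability that an atom with initial momentum $q$ ends in a class $\le j$. We choose the states $|0\rangle,|{-1}\rangle,\dots,|{-n}\rangle$ in Eq.~(\ref{eq:gram}). Hadamard's inequality gives $D(p)\le\prod_{j=0}^nW_j(p-j)$, and the sum rule becomes
\begin{equation}
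\cE\ge\sum_{j\ge0}\int\ln\frac1{W_j(q)}\,dq .
\label{eq:bound}
\end{equation}
No two-band, adiabatic, or shallow-lattice approximation has been made.

\subsection{A single sweep}

The building block of our splitters couples two classes $a<b$ with the single harmonic $K=b-a$,
\begin{equation}
g_K=\sqrt\epsilon\,h(s)\,e^{-iK[(a+b)t+s^2/\epsilon]},\quad s=\epsilon(t-t_0)\in I .
\label{eq:sweep}
\end{equation}
This is a uniformly accelerated sinusoidal lattice. It lasts a time $\Delta/\epsilon$ and has exposure $\pi\int_I|h|^2ds$. Let $G_{ab}$ act on the classes $a,b$ as
\begin{equation}
G_{ab}=\begin{pmatrix}\sqrt P&-e^{-i\varphi}\sqrt{1-P}\\ e^{i\varphi}\sqrt{1-P}&\sqrt P\end{pmatrix}
\end{equation}
and as the identity on all others. Suppose that $h$ is Lipschitz continuous and that $q\in I$ has distance at least $d>0$ from the ends of $I$. As $\epsilon\to0$ we then have, in operator norm,
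\begin{gather}
U(q)=\Lambda_+G_{ab}\Lambda_-+O(\epsilon^{1/6}|\ln\epsilon|),\label{eq:gate}\\
P=e^{-\pi|h(q)|^2/K},\nonumber\\
\varphi=\arg h(q)+K(2qt_0+q^2/\epsilon).\nonumber
\end{gather}
The error constant depends only on $K$, $d$, $\max|h|$, and the Lipschitz constant. The $\Lambda_\pm$ are diagonal unitary matrices, independent of $\arg h$ and $t_0$. If $|h|$ is constant, their phases are Lipschitz in $q$, uniformly in $\epsilon$.

Equation~(\ref{eq:gate}) expresses the familiar picture of an isolated crossing~\cite{Peik1997}. We derive it because the other classes must be controlled over a time of order $1/\epsilon$. With a prime for $d/ds$, the evolution is $iU'=MU$, where $M=Z+Z^\dagger$ and
\begin{gather}
Z=\frac{h}{\sqrt\epsilon}\sum_je^{i\theta_j}|j+K\rangle\langle j| ,\\
\theta_j=K[2(q+j-a)t-s^2/\epsilon] .\nonumber
\end{gather}
The detunings are $\delta_j=\epsilon\theta_j'=2K(q+j-a-s)$. With $r=|s-q|$ we have $|\delta_a|=2Kr$ and $|\delta_j|\ge2Kd\,|j-a|$. Define $B=Y-Y^\dagger$ by
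\begin{equation}
Y=\sqrt\epsilon\,h\sum_j\frac{e^{i\theta_j}}{\delta_j}|j+K\rangle\langle j| .
\end{equation}

Consider first the two outer intervals, where $r\ge\eta=\epsilon^{1/3}$. There $B=O(\sqrt\epsilon/r)$ and $B'=iM+O(\sqrt\epsilon/r^2)$, so $\tilde U=(1+B)U$ obeys
\begin{equation}
\tilde U'=[-iBM+O(\sqrt\epsilon/r^2)]\,\tilde U .
\end{equation}
The diagonal of $BM$ is the real light shift $|h|^2(\delta_{j-K}^{-1}-\delta_j^{-1})$, which we absorb in $\Lambda_\pm$. For constant $|h|$ its integral over either interval has a bounded $q$ derivative.

The rest of $BM$ occupies two off-diagonals, with entries $Fe^{\pm i(\theta_j+\theta_{j+K})}$, where $F=O(1/r)$ and $F'=O(1/r^2)$. Van der Corput's lemma~\cite{Stein1993} states that $|\int Fe^{i\Theta}|\le8\mu^{-1/2}(\sup|F|+\int|F'|)$ on any interval where $|\Theta''|\ge\mu$. Here $\mu=4K/\epsilon$, so the primitive of the off-diagonal part is $O(\sqrt\epsilon/\eta)$, uniformly in $j$. One integration by parts, using $\tilde U'=O(1/r)$, bounds its effect by $O(\sqrt\epsilon\,|\ln\eta|/\eta)$. The outer intervals thus contribute only diagonal phases, within the stated error.

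For $r\le\eta$, let $M_0$ be the term $j=a$ of $M$ and $U_0$ its propagator. Let $B_1$ be $B$ without that term, and $R=B_1'-i(M-M_0)$. Differentiation gives
\begin{equation}
[U^\dagger(1-B_1)U_0]'=U^\dagger(iB_1M_0-iMB_1-R)\,U_0 .
\label{eq:compare}
\end{equation}
Both $B_1$ and $R$ are $O(\sqrt\epsilon)$, so the right side is $O(1)$ and $U=U_0+O(\eta)$ on this interval. Replacing $h(s)$ by $h(q)$ costs $O(\eta^2/\sqrt\epsilon)$. In the variable $u=(s-q)/\sqrt\epsilon$, what remains is the Landau-Zener problem with coupling $|h(q)|e^{i\varphi-iKu^2}$ on $|u|\le\epsilon^{-1/6}$. The transformation used above, applied to these two levels, shows that larger $|u|$ would add only diagonal phases and an error $O(\epsilon^{1/6})$. Zener's formula~\cite{Zener1932} then gives $P$ and completes the proof of Eq.~(\ref{eq:gate}).

\section{Optimal control of a matter wave beam splitter}
\label{sec:split}

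\subsection{Arbitrary populations}

As in Ref.~\cite{Park2012}, the cloud is to be distributed over the classes $0,\dots,m-1$. Let the target populations be $w_j$, with $w_0,w_{m-1}>0$ and $\sum_jw_j=1$. For $j\le m-2$ define $\lambda_j$ by
\begin{equation}
\int\min(f,\lambda_j)\,dq=w_0+\dots+w_j .
\label{eq:level}
\end{equation}
Our main result is
\begin{equation}
\Emin=\sum_{j=0}^{m-2}\int_{f>\lambda_j}\ln\frac{f(q)}{\lambda_j}\,dq .
\label{eq:main}
\end{equation}
For a flat cloud it reads
\begin{equation}
\Emin=\Delta\sum_{j=0}^{m-2}\ln\frac1{w_0+\dots+w_j},
\label{eq:flat}
\end{equation}
and $w_j=1/m$ gives Eq.~(\ref{eq:equal}).

We first show that no lattice does better. On $0<W\le1$ the function $\ln(1/W)+fW/\lambda_j$ is smallest at $W_j^*=\min(1,\lambda_j/f)$. Therefore
\begin{equation}
\int\ln\frac1{W_j}\ge\int\ln\frac1{W_j^*}-\frac1{\lambda_j}\int f\,(W_j-W_j^*) .
\end{equation}
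By Eq.~(\ref{eq:level}), the last term vanishes as the populations approach their targets. Summing over $j$ and using Eq.~(\ref{eq:bound}) gives the lower bound.

To attain it, we apply sweeps that couple class 0 to class $K$, in the descending order $K=m-1,\dots,1$. With $W_{m-1}^*=1$ their envelopes are
\begin{equation}
|h_K(s)|^2=\frac K\pi\ln\frac{W_K^*(s)}{W_{K-1}^*(s)} .
\label{eq:envelope}
\end{equation}
If these bounded envelopes are not Lipschitz, we approximate them boundedly and almost everywhere by Lipschitz ones. By Eq.~(\ref{eq:gate}), sweep $K$ has $P=W_{K-1}^*/W_K^*$ in the limit $\epsilon\to0$, and it leaves the populations of the filled classes unchanged. It thus puts $W_K^*-W_{K-1}^*$ into class $K$ and leaves $W_{K-1}^*$ in class 0. Averaging with $f$ gives the populations $w_j$. The total exposure is
\begin{equation}
\sum_{K=1}^{m-1}K\int\ln\frac{W_K^*}{W_{K-1}^*}=\sum_{j=0}^{m-2}\int\ln\frac1{W_j^*},
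\end{equation}
which proves Eq.~(\ref{eq:main}).

For equal populations and a flat cloud, the tunneling probabilities are $(m-1)/m,\dots,2/3,1/2$. Each sweep reflects only the cloud that is being produced. The cascade of Ref.~\cite{Park2012} instead consists of sweeps from $j$ to $j+1$ with $P=1/(m-j)$, each of which must reflect all the remaining clouds. By Eq.~(\ref{eq:gate}) its exposure is $\Delta\ln m!$, even if every sweep is confined to the occupied momenta. The optimal sequence lowers $\cE/\Delta$ from 6.58 to 4.17 for $m=6$, and from 364 to 97 for $m=100$.

\subsection{Many clouds at a given depth}
\label{sec:depth}

The limit $\epsilon\to0$ corresponds to shallow lattices. For many clouds this restriction can be removed. Fix a flat cloud and any depth limit $\sum_K|g_K|^2\le g^2$. We ask for $m$ equal clouds, with a summed population error that tends to zero as $m\to\infty$. The shortest possible duration is
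\begin{equation}
T_\mathrm{min}=[1+o(1)]\,\frac{m\Delta}{\pi g^2} .
\label{eq:Tmin}
\end{equation}

If the summed error is $e_m$, the mean of $W_j$ over $I$ is at most $\min[1,(j+1)/m+e_m]$. Equation~(\ref{eq:bound}), Jensen's inequality, and $\int_0^1\ln(1/x)\,dx=1$ then give $\pi g^2T\ge[1-o(1)]\,m\Delta$.

Conversely, we apply the sweeps $K=m-1,\dots,1$ without pause, all with $h=\pi^{-1/2}$ and $\epsilon=\pi g^2$. They have the same depth $g$ and the same acceleration, and together they last $(m-1)\Delta/\pi g^2$. In the following estimates $q$ is an interior point of $I$, and the constants depend on $g$ and $d$ but not on $K$ or $m$.

At first we keep only the coupling $M_0$ between 0 and $K$. The Fresnel integral $\Phi(s)=(\pi\epsilon)^{-1/2}\int^se^{i\theta_0}ds$, taken from the start of the sweep, is $O(K^{-1/2})$. At the end it has modulus $K^{-1/2}+O(K^{-1})$. For an atom that starts in class 0, integration by parts gives
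\begin{equation}
\psi_K=-i\Phi\psi_0+i\int^s\Phi\,\psi_0'\,ds .
\end{equation}
Hence $\psi_K$, and with it $\psi_0'$, is $O(K^{-1/2})$. Inserting this once more yields $\psi_K=-i\Phi+O(K^{-1})$. The sweep therefore transfers a fraction $1/(K+1)+O(K^{-3/2})$.

Multiplying the surviving fractions, we find the population $(K+1)m^{-1}[1+O(K^{-1/2})]$ in class 0 before sweep $K$. Class $K$ thus receives $m^{-1}[1+O(K^{-1/2})]$, and the summed error is $O(m^{-1/2})$.

To restore the other couplings, we apply Eq.~(\ref{eq:compare}) to this approximate state $\psi$. Now $M=O(1)$, and the elements of $B_1$ and $R$ between $j$ and $j+K$ are $O(1/K|j|)$, with $j\ne0$. The filled classes have amplitudes $O(m^{-1/2})$. Since $\sum j^{-2}$ converges, they contribute $O(1/K\sqrt m)$ to $\|B_1\psi\|$ and $\|R\psi\|$. The rest of $\psi$, and also $M_0\psi$, lies in the classes 0 and $K$ and has norm $O(\sqrt{K/m})$. Only the terms $j=\pm K$ act on it, and these are $O(K^{-2})$.

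Sweep $K$ therefore adds an error $O(1/K\sqrt m)$ to the state. The total is $O(m^{-1/2}\ln m)$ for every interior $q$. Dominated convergence in $q$ completes the proof of Eq.~(\ref{eq:Tmin}).

\section{Matter wave splitting with large momentum transfer}
\label{sec:lmt}

\subsection{High order Bragg reflection}

Suppose that a lattice transfers at least $2N\hbar\kr$ to all but a fraction $\ell$ of a flat cloud. Equation~(\ref{eq:bound}) and Jensen's inequality give
\begin{equation}
\ell\ge\exp\left(-\frac{\cE}{N\Delta}\right).
\label{eq:loss}
\end{equation}
This applies equally to Bragg pulses, Bloch oscillations, Floquet accelerators, and optimized waveforms. By Eq.~(\ref{eq:flat}), a single slow sweep with $K=N$ approaches equality. With a fixed period, $N$ successive sweeps with $P=\ell/N$ need $\cE=N\Delta\ln(N/\ell)$. For $\ell\to0$ at fixed $N$, the bound on $\cE$ is thus sharp to leading order for ordinary lattices as well.

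As an indication of scale, take $^{87}$Rb and a wavelength of 914~nm, as in Ref.~\cite{Park2012}. One Bloch period under gravity lasts about 1~ms and has $\cE=0.87\,(V_0/\Erec)^2$. The optimal exposure of a 50/50 mirror of order $N$ for the whole zone then corresponds to $V_0=0.89\sqrt N\Erec$. This is $1.26\Erec$ for $N=2$ and $1.55\Erec$ for $N=3$. The second- and third-order mirrors of Ref.~\cite{Park2012} used 1~ms pulses of the fundamental lattice at $5.0\Erec$ and $13.5\Erec$.

\subsection{Lattices of fixed period}

We now show that the change of period in Sec.~\ref{sec:depth} is essential. Let only $g_1$ be present, with $|g_1|\le g$, and let $\bar N$ be the mean modulus of the momentum transferred to the cloud. The force is at most $2g$, so $\bar N\le2gT$, and a classical particle can indeed be accelerated at a constant rate. For matter waves, however,
\begin{equation}
\bar N\le6\pi g^2\,(\sup f)\,\frac{T}{\ln\ln T}
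\label{eq:sublinear}
\end{equation}
for every waveform, once $T$ exceeds a value that depends only on $g$.

The idea of the proof is that an acceleration close to the largest possible one must move some state almost rigidly through momentum space, which the sum rule forbids. The transfer operator $X=U^\dagger JU-J$ is the time integral of the force, so $\|X\|\le2gT$. Define
\begin{equation}
v(T)=\frac1T\sup_{g_1}\int_0^1\|X(q)\|\,dq\le2g .
\end{equation}
The function $Tv(T)$ is subadditive. Since $\|JU|0\rangle\|\le\|X\|$, it suffices to show that $v(T)\le6\pi g^2/\ln\ln T$.

Divide $T$ into $n$ steps of length $\tau\ge1/2g$, with propagators $U_k$ and transfer operators $X_k$. Put $x_k=\|X_k\|$ and $\bar x=\sum_kx_k\ge\|X\|$. Consider a momentum $q$ at which $\bar x-\|X\|<z$, with $z$ to be chosen below. We may assume that $\|X\|$ is the top of the spectrum of $X$. Otherwise we replace $J$ by $-J$ and use the second form of Eq.~(\ref{eq:gram}).

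There is then a normalized state $\psi$ with $\langle X\rangle\ge\bar x-z$. If $\psi_k$ is the evolved state before step $k$, this means $\sum_k\langle\psi_k|x_k-X_k|\psi_k\rangle\le z$. As $0\le x_k-X_k\le4g\tau$, the Cauchy-Schwarz inequality gives
\begin{equation}
\sum_k\|(X_k-x_k)\psi_k\|\le\alpha\equiv2\sqrt{gTz} .
\end{equation}

The operator $e^{-i\sigma J}U_ke^{i\sigma J}$ is the propagator of a displaced lattice. By Duhamel's formula its first two $\sigma$ derivatives are bounded by $2g\tau$ and $2g\tau+(2g\tau)^2$. Hence the operator
\begin{equation}
e^{-i\sigma J}U_k^\dagger e^{i\sigma(J-x_k)}U_k
\end{equation}
has a second derivative bounded by $5(2g\tau)^2$. At $\sigma=0$ it equals 1 and has derivative $i(X_k-x_k)$. Taylor's theorem and a telescoping sum over $k$ yield
\begin{equation}
\|[e^{i\sigma(J-\bar x)}U-Ue^{i\sigma J}]\psi\|\le\alpha|\sigma|+\beta\sigma^2 ,
\label{eq:shift}
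\end{equation}
with $\beta=10g^2T^2/n$.

Next we localize the state. Let $\chi$ be a fixed smooth window, rescaled to have support in $(0,\omega)$ and $\int\chi^2=1$. Plancherel's theorem turns Eq.~(\ref{eq:shift}) into
\begin{equation}
\int dy\,\|[\chi(J-\bar x-y)U-U\chi(J-y)]\psi\|^2\le\rho^2 ,
\end{equation}
where $\rho=C(\alpha/\omega+\beta/\omega^2)$ and $C$ denotes an absolute constant. Since $\int dy\,\|\chi(J-y)\psi\|^2=1$, there is a $y$ for which $\phi=\chi(J-y)\psi$ is nonzero and the integrand is at most $\rho^2\|\phi\|^2$.

The state $\phi$ lies below $y+\omega$, and all but a fraction $\rho^2$ of $U\phi$ lies above $y+\bar x$. Equation~(\ref{eq:gram}) with this single state gives $D(q+j)\le\rho^2$ for every integer $j$ in between. If $\rho<1$, we conclude that
\begin{equation}
\sum_j\ln\frac1{D(q+j)}\ge2(\bar x-\omega-1)\ln\frac1\rho .
\label{eq:cuts}
\end{equation}

We now integrate over $q$. Write $v=v(T)$ and $\gamma=v(\tau)-v\ge0$, and assume $vT\ge8$. For $0<\gamma'\le v/8$ choose a waveform with $\int_0^1\|X\|\,dq\ge T(v-\gamma')$. The integral of $\bar x-\|X\|$ is then at most $T(\gamma+\gamma')$. We set
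\begin{equation}
z=16gT(\gamma+\gamma')/v,\qquad\omega=vT/8 .
\end{equation}
By Markov's inequality, the excluded momenta have measure at most $v/16g$. They contribute at most $vT/8$ to $\int\bar x\,dq$. Over the remaining momenta, $\bar x-\omega-1$ therefore integrates to at least $vT/2$.

The left side of Eq.~(\ref{eq:cuts}) integrates to at most $\pi g^2T$ by the sum rule. Thus $\rho\ge e^{-\pi g^2/v}$, which is also true if $\rho\ge1$. Letting $\gamma'\to0$, we obtain
\begin{equation}
e^{-\pi g^2/v}\le C\left(\frac{g\sqrt\gamma}{v^{3/2}}+\frac{g^2}{nv^2}\right).
\label{eq:step}
\end{equation}

Finally we iterate. For small $u>0$ put $n=\lceil e^{2\pi g^2/u}\rceil$ and $T_k=n^k/2g$. Whenever $v(T_k)\ge u$ with $k\ge1$, Eq.~(\ref{eq:step}) applies and gives $v(T_{k-1})-v(T_k)\ge e^{-3\pi g^2/u}$. Since $v\le2g$, we reach $v(T_k)<u$ at some $k\le1+2ge^{3\pi g^2/u}$. For small $u$ this implies $\ln T_k\le e^{4\pi g^2/u}$. Given a large $T$, we take $u=5\pi g^2/\ln\ln T$, so that $\ln T_k\le(\ln T)^{4/5}$. Subadditivity gives $v(T)\le u+2gT_k/T\le6\pi g^2/\ln\ln T$, which proves Eq.~(\ref{eq:sublinear}).

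Splitting a flat cloud into $m$ equal parts requires $\bar N\ge[1/2-o(1)]\,m$. Combining Eqs.~(\ref{eq:Tmin}) and (\ref{eq:sublinear}) with $\bar N\le2gT$, we find for every lattice of fixed period
\begin{equation}
\frac{T}{T_\mathrm{min}}\ge[1-o(1)]\max\left(\frac{\pi g}{4\Delta},\frac{\ln\ln m}{12}\right).
\end{equation}
The first entry is about 10 for $V_0=10\Erec$ and $\Delta=0.05$. The second grows very slowly, but it shows that the advantage is unbounded at every depth and every width.

The estimate also restricts Floquet acceleration~\cite{Rodzinka2024,Alibabaei2026}. A normalizable state that is carried along without loss makes $\|X(q)\|$ grow linearly in $T$. Since $v(T)\to0$, Fatou's lemma allows this only on a set of quasi-momenta of measure zero.

\subsection{Arrays of input clouds}

In a last step we consider several clouds entering the splitter, as they do when arrays are produced or recombined. The target is an $m\times m$ unitary matrix $S$ on the classes $0,\dots,m-1$. It is to be realized for almost every $q\in I$, up to phases of the input and output ports, which may depend on $q$. Let $D_j(S)$ be the squared modulus of the minor of $S$ on the classes $0,\dots,j$. If these minors are nonzero,
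\begin{equation}
\Emin=\Delta\sum_{j=0}^{m-2}\ln\frac1{D_j(S)} .
\label{eq:multiport}
\end{equation}

For the lower bound we apply Eq.~(\ref{eq:gram}) at $p=q+j$ to the inputs $0,\dots,j$. Along a sequence of lattices that realizes $S$, this gives $\limsup D(q+j)\le D_j(S)$. The intervals $I+j$ do not overlap, so the sum rule and Fatou's lemma yield the bound.

For the construction we use the triangular decomposition known from linear optics~\cite{Reck1994},
\begin{equation}
S=(G_{01}G_{02}\cdots G_{0,m-1})\,S' .
\label{eq:reck}
\end{equation}
The bracket is chosen to reproduce the first column of $S$ up to a phase. Then $S'$ does not mix class 0 with the others, and we repeat the step on the remaining classes. This assigns a probability $P_{ab}$ and a phase to every pair $a<b$.

The factors $G_{0b}$ with $b\le j$ do not change $D_j$. Once they are removed, the first column of the minor has only one nonzero entry, of squared modulus $\prod_{b>j}P_{0b}$. Induction gives
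\begin{equation}
D_j(S)=\prod_{a\le j<b}P_{ab},
\end{equation}
a product formula that is also known from the geometry of flag manifolds~\cite{Lu1999}. A sweep with constant $|h|$ that realizes $P_{ab}$ has exposure $\Delta(b-a)\ln(1/P_{ab})$. These exposures add up to Eq.~(\ref{eq:multiport}).

It remains to make the paths interfere correctly for all $q$. We give the sweep $(a,b)$ the time offset
\begin{equation}
t_0=\frac{\xi_b-\xi_a}{b-a},
\end{equation}
where $\xi_j$ is a strictly concave sequence. We choose it so that these times are distinct, and scale it so that the sweeps do not overlap. By concavity $t_0$ decreases with both $a$ and $b$. Sweeps that share a class therefore occur in the order required by Eq.~(\ref{eq:reck}), and the other rotations commute.

The rapidly varying part of $\varphi$ in Eq.~(\ref{eq:gate}) now equals $\zeta_b-\zeta_a$, with $\zeta_j=2q\xi_j+jq^2/\epsilon$. It amounts to one common diagonal conjugation and only changes the phases of the ports. Moving the matrices $\Lambda_\pm$ to one end of the product shifts each $\varphi$ by a function of $q$. At distance $d$ from the ends of $I$, this function is Lipschitz uniformly in $\epsilon$, and it does not depend on any $\arg h$. We can thus choose $\arg h$ in every sweep to produce the required phase. Letting $\epsilon\to0$ and then $d\to0$ proves Eq.~(\ref{eq:multiport}).

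\section{Summary}

We have found the least lattice exposure that splits a matter wave into prescribed momentum components, together with an explicit sequence that approaches it. The lower bound includes all bands and all waveforms, so that no further pulse optimization can improve on it. For $m$ equal clouds the exposure is reduced from order $m\ln m$ to order $m$. For large $m$ the sequence is also the fastest one at any given depth, and no lattice of fixed period matches it. The same methods give the minimal exposure of an arbitrary multiport.

These results assume noninteracting atoms, a uniform force, and a calibrated depth. Beyond first-order splitting, the optimal sequences need periods shorter than the fundamental one. For a lattice of fixed period we have proved that the duration grows faster than $m$, but we have not determined its exact growth.

\end{document}
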